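# The Level of Balance of Cluster Similarity Indices: How to Weigh Large and Small Clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

Every cluster similarity index trades errors in large clusters against errors in small ones. In practice, this trade-off is made informally: pair-counting indices are used to emphasize large clusters, and Adjusted Mutual Information (AMI) to emphasize small ones. We formalize it as the weight that an index gives to a cluster of size $a$, and we study which weights are compatible with maximal agreement, monotonicity, and constant baseline. Without restricting the form of the index, we prove that the weight can grow as $a^\gamma$ if and only if $1\le\gamma\le2$. For indices that give partial credit in proportion to the recovered pairs, we characterize the possible weights exactly. The two standard families of indices can only reach the endpoint $\gamma=2$. In particular, contrary to a published claim, AMI is not monotone, and no normalization of mutual information repairs it. Finally, we construct symmetric linear-time indices that cover the whole range. Those that favor small clusters also satisfy the four constraints of Amigó et al., so the two main lists of requirements can be met together.

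## 1 Introduction

A *cluster similarity index* compares a candidate partition with a reference one. Different indices rank the same algorithms differently, so the choice of an index has to be justified. Gösgens et al. (2021a) proposed to justify it by formal properties. The most important of these are *monotonicity*, which says that correcting mistakes raises the score, and *constant baseline*, which says that random guesses have the same expected score whatever their cluster sizes. Their analysis ends with a short list of recommended indices, consisting of AMI and three pair-counting indices.

The last step, choosing between these two kinds, is left to an informal criterion: how much do large clusters matter compared to small ones? This depends on the application. A news aggregator mostly shows its largest clusters, while in text clustering many small clusters may be just as important. Gösgens et al. call this the *level of balance* and leave its formalization open. Romano et al. (2016) face the same choice and recommend AMI when the reference contains small clusters.

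So, which levels of balance can a monotone and unbiased index have, and which index should be used for each of them? We first give examples showing that the usual answer for small clusters is not valid (Section 3). We then define the level of balance and determine its possible range (Section 4). In Section 5, we explain how this changes the choice of an index.

Our main contributions are as follows:

- We define the balance of an index as a weight function on cluster sizes. We prove that its growth exponent can be any number in $[1,2]$ and no other. For proportional balances, we give a necessary and sufficient condition (Theorem 1).
- We prove a rigidity theorem for a class that contains all pair-counting and information-theoretic indices: their weights must be those of pair counting, up to a factor of two (Theorem 2). This rules out every normalization of Shannon mutual information, and of Tsallis mutual information of any order $q\ne2$. For AMI, the violation of monotonicity does not vanish as the dataset grows (Theorem 3).
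- We introduce *Size-Weighted Agreement*, a family of indices that realizes every possible proportional balance in linear time (Theorem 4).

**Comparison with prior work.** Warrens and van der Hoef (2019) show that common pair-counting indices weigh clusters quadratically. Romano et al. (2016) interpolate between AMI and Adjusted Rand by means of Tsallis entropies. Amigó et al. (2009) argue for a particular balance and recommend BCubed, which has no constant baseline. These works describe particular indices, whereas our bounds hold for all indices. To our knowledge, no index was previously known to combine maximal agreement, monotonicity, and constant baseline with subquadratic weights. The exception was believed to be AMI. Appendix A discusses related work in more detail.

## 2 Cluster Similarity Indices

We follow the notation of Gösgens et al. (2021a). Clusterings $A=\{A_1,\dots,A_{k_A}\}$ and $B$ are partitions of $n$ elements, with $a_i=|A_i|$, $b_j=|B_j|$, and $n_{ij}=|A_i\cap B_j|$. A clustering is *trivial* if $k_A\in\{1,n\}$. We write $S(A)$ for the multiset of cluster sizes and $A\otimes B$ for the partition into the nonempty sets $A_i\cap B_j$.

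There are $N=\binom n2$ pairs of elements. A pair is *shared* if it is an intra-cluster pair of both clusterings. Let $p_A$, $p_B$, and $p_{AB}$ be the fractions of pairs that are intra-cluster in $A$, in $B$, and in both, and let $q_A=1-p_A$, $q_B=1-p_B$. An index $V$ is defined for every $n$ and is invariant under renaming the elements.

**Pair-counting indices** are functions of $N,p_A,p_B,p_{AB}$. Examples are Adjusted Rand (AR; Hubert and Arabie, 1985), Sokal&Sneath (S&S), and the Correlation Coefficient
$$
\mathrm{CC}(A,B)=\frac{p_{AB}-p_Ap_B}{\sqrt{p_Aq_Ap_Bq_B}} .
$$

**Information-theoretic indices** are built from the mutual information $M(A,B)=H(A)+H(B)-H(A\otimes B)$. AMI (Vinh et al., 2010) equals $(M-\mathbf E M)/(\bar H-\mathbf EM)$. Here $\bar H$ is some mean of $H(A)$ and $H(B)$, and the expectation is over random permutations of the elements of $B$.

Most indices that are corrected for chance have the form
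$$
V(A,B)=\alpha+\beta\sum_{i,j}f(n_{ij}), \tag{1}
$$
where $f$ is a fixed function and $\alpha,\beta$ depend only on $S(A)$ and $S(B)$. We may assume $f(0)=f(1)=0$. For AR, CC, and S&S we have $f(x)=\binom x2$. For AMI we have $f(x)=x\log x$, and for its Tsallis version $\mathrm{AMI}_q$ we have $f(x)=x^q-x$.

**Properties.** A clustering $B'\neq B$ is an *$A$-consistent improvement* of $B$ if every pair on which $A$ and $B$ agree is also a pair on which $A$ and $B'$ agree. We use three properties from Gösgens et al. (2021a).

- *Maximal agreement:* $V(A,A)=c_{\max}$ for all $A$, and $V(A,B)<c_{\max}$ for $B\ne A$.
- *Monotonicity:* if $A$ is nontrivial and $B'$ is an $A$-consistent improvement of $B$, then $V(A,B')>V(A,B)$ and $V(B',A)>V(B,A)$.
- *Constant baseline:* if $A$ is nontrivial and $B$ is uniform among the clusterings with any given sizes, then $\mathbf E[V(A,B)]=c_{\rm base}$.

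We call an index **sound** if it has all three properties. After a linear transformation, $c_{\max}=1$ and $c_{\rm base}=0$, which we assume throughout.

A *perfect split* divides a cluster of $B$ in two without separating an intra-cluster pair of $A$. A *perfect merge* joins two clusters of $B$ that lie in the same cluster of $A$. The $A$-consistent improvements are exactly the nonempty sequences of these operations (Gösgens et al., 2021a, Theorem 2).

## 3 Motivating Examples

First, the level of balance can decide the outcome of a comparison. Let the reference consist of one cluster of size 100, one hundred clusters of size 2, and a large number of singletons. One candidate recovers only the large cluster, and another recovers only the small ones. Each fills its remaining clusters, of the right sizes, with unrelated elements. CC gives these candidates scores close to $0.98$ and $0.02$, while AMI gives $0.77$ and $0.23$. If we count the merges needed to build the recovered clusters, the candidates are almost equally good, with 99 and 100 merges.

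This suggests using AMI when small clusters matter. However, AMI can prefer a strictly worse candidate. Let $n=6$, let $\{1,5\}$ be the only nonsingleton cluster of $A$, and let
$$
B=\{\{1,2,3,4\},\{5,6\}\},\qquad B'=\{\{1,2,3,4\},\{5\},\{6\}\}.
$$
The only change is the removal of a wrong pair. Yet AMI with the arithmetic mean falls from $-7/38$ to $-4/21$.

With the geometric mean, which is the version analyzed by Gösgens et al. (2021a), this also happens for positive scores. Let $n=20$, let $\{1,2\}$ be the only nonsingleton cluster of $A$, and let $B=\{\{1,\dots,18\},\{19,20\}\}$. Splitting $\{19,20\}$ lowers AMI from about $0.0198$ to about $0.0195$. Both computations are given in Appendix D.

One might hope that a better normalization removes the problem. We will see that it does not.

## 4 Analysis of the Level of Balance

In this section, we define the level of balance, determine which levels are possible, and construct indices that attain them. Table 1 summarizes the consequences for particular indices. Proofs that are not given here are in Appendices B and C.

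**Table 1.** Properties and balance. The fourth column refers to the four constraints of Amigó et al. (2009).

| | Max. agreement | Monotonicity | Const. baseline | Four constraints | Balance $g(a)$ |
|---|:-:|:-:|:-:|:-:|:-:|
| AR, CC, S&S | ✓ | ✓ | ✓ | ✗ | $\binom a2$ |
| AMI | ✓ | ✗ | ✓ | ✗ | $a\log a$ |
| $\mathrm{AMI}_q$, $q\ne1,2$ | ✓ | ✗ | ✓ | ✗ | $\lvert a^q-a\rvert$ |
| BCubed | ✓ | ✓ | ✗ | ✓ | – |
| **SWA**, $1\le\gamma<2$ | ✓ | ✓ | ✓ | ✓ | $a^{\gamma-1}(a-1)$ |

### 4.1 Definition of Balance

To measure the weight of a cluster, we compare clusterings with equal cluster sizes and make chance agreement negligible, as in the first example of Section 3.

Let $s=(s_1,\dots,s_k)$ be a list of sizes $s_i\ge2$, and let $0\le c_i\le s_i$. The *test pair* $(s,c)$ consists of clusterings $A,B$ whose nonsingleton clusters are $A_1,\dots,A_k$ and $B_1,\dots,B_k$, where
$$
|A_i|=|B_i|=s_i,\qquad |A_i\cap B_i|=c_i,\qquad A_i\cap B_j=\emptyset\ \text{ for }i\ne j .
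$$
We denote its score on $n$ elements by $V_n(s,c)$.

**Definition 1.** Let $g(a)>0$ for $a\ge2$, and let $g(1)=0$. An index has *balance* $g$ if, whenever $c_i\in\{0,s_i\}$ for all $i$,
$$
\lim_{n\to\infty}V_n(s,c)=\frac{\sum_{i:\,c_i=s_i}g(s_i)}{\sum_i g(s_i)} .
$$
Its *exponent* is $\gamma=\lim_{a\to\infty}\log g(a)/\log a$, if this limit exists.

Thus, $g(a)$ is the credit for recovering a cluster of size $a$. It is determined up to a constant factor. We write $w(a)=g(a)/\binom a2$ for the corresponding credit per pair. Definition 1 says nothing about partly recovered clusters. The following stronger version does.

**Definition 2.** The balance is *proportional* if, for all test pairs,
$$
\lim_{n\to\infty}V_n(s,c)=\frac{\sum_i w(s_i)\binom{c_i}2}{\sum_i g(s_i)} .
$$

For an index of the form (1) with $V(A,A)=1$ and baseline $0$, the coefficients are forced whenever $S(A)=S(B)$. Writing $F(C)=\sum_i f(|C_i|)$, we get
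$$
V(A,B)=\frac{F(A\otimes B)-E}{F(A)-E}, \tag{2}
$$
where $E$ is the expectation of $F(A\otimes B)$ when $B$ is randomly permuted. On test pairs we have $E\to0$, which gives the first three rows of the last column of Table 1. The balance of AR, CC, and S&S is proportional.

### 4.2 Possible Levels of Balance

We call $g$ *superadditive* if $g(u+v)\ge g(u)+g(v)$ for all $u,v\ge1$. We call $g$ *admissible* if it is superadditive and $w$ is nonincreasing. The following theorem is our main result.

**Theorem 1.** *Normalize $g$ so that $g(2)=1$.*

*(i) If a sound index has balance $g$, then $g$ is superadditive and $g(a+1)-g(a)\le2a$ for all $a\ge2$. In particular,*
$$
\lfloor a/2\rfloor\le g(a)<a(a-1)\qquad\text{for all }a\ge2 .
$$

*(ii) A sound index with proportional balance $g$ exists if and only if $g$ is admissible. It can then be chosen symmetric and of linear complexity.*

*(iii) A sound index with exponent $\gamma$ exists if and only if $1\le\gamma\le2$.*

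Parts (i) and (iii) assume nothing about the form of the index. The lower bound shows that a sound index cannot treat all clusters equally. The upper bound shows that no sound index can favor large clusters substantially more than pair counting does.

The two bounds have different sources. The lower bound follows from monotonicity alone. For the upper bound, note that a random candidate can only have a positive score if it shares a pair with the reference. By constant baseline, this rare gain must cancel the loss on all other outcomes. By monotonicity, the loss grows when the clusters grow. Hence, the credit for a single shared pair cannot shrink too quickly, and this limits the weight that can be moved to a large cluster.

### 4.3 Pair-Counting and Information-Theoretic Indices

The standard families cannot make use of the range in Theorem 1.

**Definition 3.** An index is *meet-based* if it depends only on $S(A)$, $S(B)$, and $S(A\otimes B)$.

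This class contains all pair-counting indices and all indices of the form (1). It also contains all functions of the Shannon, Rényi, or Tsallis entropies of the three partitions, including their adjusted and standardized versions. It does not contain BCubed.

**Theorem 2.** *If a sound meet-based index has balance $g$, then $w(b)\le2w(a)$ for all $a,b\ge2$. In particular, its exponent is $2$.*

For indices of the form (1), the existence of a balance does not have to be assumed.

**Corollary 1.** *If an index of the form (1) is sound, then $f(2)\ne0$ and*
$$
\frac12\binom a2\le\frac{f(a)}{f(2)}\le2\binom a2\qquad\text{for all }a\ge2 .
$$
*Hence, no choice of $\alpha$ and $\beta$ turns Shannon mutual information, or Tsallis mutual information of order $q\neq2$, into a sound index. Moreover, no sound index that has a balance is a function, even a nonlinear one, of $M(A,B)$, $S(A)$, and $S(B)$.*

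For Shannon mutual information, the violation is large.

**Theorem 3.** *Let $V$ have the form (1) with $f(x)=x\ln x$, with $V(A,A)=1$, and with baseline $0$. For $n=2k^4$, there is a consistent improvement of one of two nontrivial clusterings that lowers $V$ by at least $1/12-o(1)$ as $k\to\infty$.*

*Proof.* Arrange the elements in two grids, each with $k$ rows of size $k^3$ and $k^3$ columns of size $k$. Let $A$ consist of the rows of the first grid and the columns of the second. Let $B$ consist of the columns of the first grid and the rows of the second. Obtain $A^\circ$ and $B^\circ$ by breaking all columns into singletons.

The clusterings $A$ and $B$ share no pair, so both steps in $(A,B)\to(A,B^\circ)\to(A^\circ,B^\circ)$ are consistent improvements. Formula (2) applies to the first and the last of these, with
$$
F(A\otimes B)=F(A^\circ\otimes B^\circ)=0,\qquad F(A)=4k^4\ln k,\qquad F(A^\circ)=3k^4\ln k .
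$$

It remains to estimate $E$. After a random permutation, the intersection size $x$ of two clusters of sizes $a$ and $b$ has mean $\lambda=ab/n$ and satisfies $\mathbf E x^2\le\lambda^2+\lambda$. Jensen's inequality, applied to $x$ and to its size-biased version, gives
$$
\lambda\ln\lambda\le\mathbf E[x\ln x]\le\lambda\ln(1+\lambda).
$$
The $k^2$ intersections of two rows have $\lambda=k^2/2$ and together contribute $k^4\ln k+O(k^4)$. All other intersections have $\lambda\le1/2$, and their means sum to at most $n$. Their contribution therefore lies in $[0,n]$.

Thus, $E=k^4\ln k+O(k^4)$ in both cases, so that $V(A,B)\to-1/3$ and $V(A^\circ,B^\circ)\to-1/2$. One of the two steps loses at least half of the difference. ∎

### 4.4 Size-Weighted Agreement

By Theorem 2, an index with a smaller exponent has to take into account which clusters a shared pair lies in. For an admissible $g$, define the weighted recall
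$$
R_g(A,B)=\frac1{G(A)}\sum_{i:\,a_i\ge2}w(a_i)\sum_j\binom{n_{ij}}2,\qquad G(A)=\sum_i g(a_i).
$$
Then $R_g(B,A)$ is the weighted precision. Under random permutations, their expectations are $p_B$ and $p_A$. We subtract these chance levels, but scale them by $1-\mathrm{CC}$. This factor has mean one and vanishes when the clusterings coincide.

**Definition 4.** The *Size-Weighted Agreement* is
$$
\mathrm{SWA}_g(A,B)=\frac{R_g(A,B)+R_g(B,A)}2-\frac{p_A+p_B}2\,\bigl(1-\mathrm{CC}(A,B)\bigr). \tag{3}
$$
We set $R_g(A,B)=p_B$ if $A$ consists of singletons, $\mathrm{CC}(A,B)=0$ if $A$ or $B$ is trivial, and $\mathrm{SWA}_g(A,A)=1$ for all $A$.

**Theorem 4.** *For every admissible $g$, the index $\mathrm{SWA}_g$ is sound, symmetric, and bounded, and it has proportional balance $g$. Given the values of $g$, it can be computed in time $O(n)$. If $w$ is strictly decreasing, it also satisfies the four constraints of Amigó et al. (2009).*

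If $g(a)/(a-1)$ is nondecreasing, then $g$ is superadditive. Hence, $g(a)=a^{\gamma-1}(a-1)$ is admissible for every $\gamma\in[1,2]$. So is $g(a)=a\log a$, which gives a sound index with the balance of AMI. For $g(a)=a-1$, we have
$$
R_g(A,B)=\frac{n\,r(A,B)-k_A}{n-k_A},
$$
where $r(A,B)=\frac1n\sum_{i,j}n_{ij}^2/a_i$ is the BCubed recall. In this case, (3) is a version of BCubed that is corrected for chance.

The weights are also meaningful for finite $n$. Exchanging two elements between two clusters of size $a\ge2$ lowers the score from $1$ by exactly
$$
2(a-1)\left(\frac{w(a)}{G(A)}+\frac1{Nq_A}\right).
$$
If no cluster holds more than half of the elements, the second term is at most twice the first, by inequality (5) below. Thus, up to a factor of three, the cost of this error is proportional to $g(a)/a$.

## 5 Discussion and Conclusion

The choice between pair-counting indices and AMI can now be replaced by the choice of a weight function. One first decides how much a recovered cluster of each size is worth in the application.

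If every pair matters equally, CC and S&S remain suitable, and Theorem 1 shows that little more emphasis on large clusters is possible. If small clusters should count for more, then no meet-based index is suitable, and one can use SWA instead. The choice $g(a)=a\log a$ keeps the balance of AMI. The choice $g(a)=a-1$ is within a factor of two of the smallest possible weights. If the application requires all clusters to count equally, monotonicity has to be given up.

Our findings do not invalidate every use of AMI. With the arithmetic mean, it is monotone as long as the score is positive (Appendix D). However, it fails the monotonicity property as defined, and Corollary 1 shows that the cause is mutual information itself.

Some questions remain open. For balances that are not proportional, Theorem 1 determines the possible exponents but not the exact set of functions $g$. We do not know the best constant in Theorem 2. We also have not addressed the distance property or selection bias, and an empirical study of SWA is left for future work.

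## A Further Related Work

Weighted averages of per-cluster pair recall, such as $R_g$, are not new. Moosavi and Strube (2016) use them in the LEA measure for coreference resolution. Warrens and van der Hoef (2019) decompose the Wallace indices in this way, and van Heusden et al. (2024) modify BCubed so that an element gets no credit for being clustered with itself. The new parts of our construction are the correction in (3) and the conditions on $g$ that make the corrected index monotone.

The indices (1) form a subclass of the family $\mathcal L_\phi$ of Romano et al. (2016), who compute its expectations and define $\mathrm{AMI}_q$. Klede et al. (2023) obtain a monotone index by applying a $p$-value adjustment in the pair-counting case $q=2$. They aim at removing selection bias, and the largest value of their index depends on the cluster sizes.

Gösgens et al. (2021b) prove that binary classification measures cannot combine monotonicity, constant baseline, and the distance property. Their proof compares baselines for labelings with one and two positives. Lemma 2 below also compares baselines of sparse objects, but it applies to arbitrary cluster sizes and does not use a triangle inequality.

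## B Proofs of the Necessary Conditions

Throughout this appendix, $V$ is sound, lists of sizes are fixed, and $n$ is large. We write $\mu_a=\binom a2$ and $x^\pm=\max\{\pm x,0\}$. If $V$ has a balance, we normalize it by $g(2)=1$.

### B.1 Two Lemmas

**Lemma 1.** *(a) Let $A^\circ$ refine $A$ and let $B^\circ$ refine $B$, with $A^\circ\otimes B^\circ=A\otimes B$. If $A$ and $B^\circ$ are nontrivial, then $V(A,B)\le V(A^\circ,B^\circ)$.*

*(b) If nontrivial clusterings $A$ and $B$ share no pair, then $V(A,B)<0$.*

*Proof.* (a) The refinements separate no shared pair. Hence, $B^\circ$ equals $B$ or is an $A$-consistent improvement of it, and $A^\circ$ equals $A$ or is a $B^\circ$-consistent improvement of it. Thus, $V(A,B)\le V(A,B^\circ)\le V(A^\circ,B^\circ)$.

(b) The partition into singletons is an $A$-consistent improvement of $B$. By constant baseline, its score is $0$. ∎

Let $s=(s_1,\dots,s_k)$ be a list of positive integers, at least one of which exceeds $1$. Consider clusterings with clusters $A_1,\dots,A_k$ and $B_1,\dots,B_k$ of these sizes, with all other elements being singletons. The *support* of a clustering is the union of its nonsingleton clusters.

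For $s_i,s_j\ge2$, let $v_n(i,j;s)$ be the score when the two supports meet in exactly two elements and both lie in $A_i\cap B_j$. This is well defined, since $V$ is invariant under renaming the elements. Let
$$
T_n(s)=\sum_{i,j}\mu_{s_i}\mu_{s_j}\,v_n(i,j;s)^+,
$$
where the sum is over $s_i,s_j\ge2$.

**Lemma 2.** *If $s'_i\ge s_i$ for all $i$, then $T_n(s')\ge T_n(s)-O(1/n)$.*

*Proof.* Let $A$ and $B$ be independent and uniform with sizes $s$. By Lemma 1(b), $V(A,B)^+=0$ unless there is a shared pair. The supports meet in three or more elements with probability $O(n^{-3})$. The configuration defining $v_n(i,j;s)$ has probability $\mu_{s_i}\mu_{s_j}/N+O(n^{-3})$. Since $0\le V^+\le1$, constant baseline gives
$$
N\,\mathbf E[V(A,B)^-]=N\,\mathbf E[V(A,B)^+]=T_n(s)+O(1/n). \tag{4}
$$

Now enlarge each $A_i$ to a set $A'_i$ of size $s_i'$ by adding distinct, uniformly chosen elements from outside $\bigcup_iA_i$. Independently, do the same for $B$. The resulting clusterings $A'$ and $B'$ are independent and uniform with sizes $s'$.

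Condition on the sets $A_i$ and $B_j$. With probability $1-O(1/n)$, uniformly in these sets, the elements added to $A$ avoid $\bigcup_jB_j'$ and the elements added to $B$ avoid $\bigcup_iA_i'$. In that case, no new shared pair appears, so Lemma 1(a) gives $V(A',B')\le V(A,B)$. Therefore,
$$
\mathbf E[V(A',B')^-]\ge(1-O(1/n))\,\mathbf E[V(A,B)^-].
$$
We apply (4) to both sides and use that $T_n(s)$ is bounded. ∎

### B.2 Proof of Theorem 1

**Part (i), superadditivity.** Take the test pair with $s=(2,u+v)$ and $c=(2,0)$. In both clusterings, split the second cluster into parts of sizes $u$ and $v$. The result is again a test pair. Lemma 1(a) gives, in the limit,
$$
\frac1{1+g(u+v)}\le\frac1{1+g(u)+g(v)},
$$
so $g$ is superadditive. It follows that $g(a)\ge\lfloor a/2\rfloor$.

**Part (i), increments.** Fix $a\ge2$ and $t\ge1$. Let $s=(2,\dots,2,a)$ and $s'=(2,\dots,2,a+1)$, each starting with $t$ twos.

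If $i,j\le t$, the configurations defining $v_n$ are test pairs with one recovered cluster of size two. Hence,
$$
v_n(i,j;s)\to\frac1{t+g(a)},\qquad v_n(i,j;s')\to\frac1{t+g(a+1)} .
$$

If $i=t+1$ or $j=t+1$, then Lemma 1(a) gives
$$
v_n(i,j;s')\le v_n(i,j;s)\le\frac1t+o(1).
$$
For the first inequality, detach an element outside the shared pair from the last cluster of each clustering. For the second, refine each clustering until it consists of the shared pair, $t-1$ other pairs, and singletons.

When $s$ is replaced by $s'$, the total coefficient of these latter terms in $T_n$ increases by $2ta+C$, where $C=\mu_{a+1}^2-\mu_a^2$. So Lemma 2 yields, as $n\to\infty$,
$$
0\le\frac{t^2}{t+g(a+1)}-\frac{t^2}{t+g(a)}+2a+\frac Ct .
$$
Letting $t\to\infty$ gives $g(a+1)-g(a)\le2a$. Summing these bounds gives $g(a)\le a(a-1)-1$.

**Part (ii).** Sufficiency is Theorem 4, and superadditivity is necessary by part (i). Take the test pair with the list $s'$ above and $c=(0,\dots,0,2)$. Detaching an unshared element from the last cluster of each clustering gives the test pair $(s,c)$. By Lemma 1(a) and Definition 2,
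$$
\frac{w(a+1)}{t+g(a+1)}\le\frac{w(a)}{t+g(a)} .
$$
Multiplying by $t$ and letting $t\to\infty$ gives $w(a+1)\le w(a)$.

**Part (iii).** Necessity follows from the bounds in part (i). For sufficiency, apply part (ii) to a multiple of $a^{\gamma-1}(a-1)$. ∎

### B.3 Proof of Theorem 2

For a meet-based index, $v_n(i,j;s)$ does not depend on $i$ and $j$. If $s$ has an entry equal to $2$, this common value tends to $1/\sum_ig(s_i)$. Hence,
$$
T_n(s)\to\frac{\left(\sum_i\mu_{s_i}\right)^2}{\sum_ig(s_i)} .
$$
Apply Lemma 2 to $s=(2,a,\dots,a,1)$ and $s'=(2,a,\dots,a,b)$, each with $t$ entries $a$ in the middle. This gives
$$
1+\frac{g(b)}{1+tg(a)}\le\left(1+\frac{\mu_b}{1+t\mu_a}\right)^2 .
$$
Subtract $1$, multiply by $t$, and let $t\to\infty$. We obtain $g(b)/g(a)\le2\mu_b/\mu_a$, which is the claim. ∎

### B.4 Proof of Corollary 1

If $f(2)=0$, then two different clusterings with one intra-cluster pair each have score $1$, contradicting maximal agreement. So we may assume $f(2)=1$.

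For a fixed list $s$, the quantity $E$ in (2) equals $(\sum_i\mu_{s_i})^2/N+O(n^{-3})$. It is therefore positive for large $n$ and tends to zero. The test pair with $s=(a)$ and $c=(0)$ has score $-E/(f(a)-E)$. This score is negative by Lemma 1(b), so $f(a)>0$ for all $a\ge2$.

Now (2) shows that $V$ has balance $f$, and Theorem 2 gives the stated bounds. They fail for large $a$ if $f(x)=x\log x$, or if $f(x)=x^q-x$ with $q\ne1,2$.

For the last claim, take $s=(8,2,\dots,2)$ with twelve twos. Since $8\log8=12\cdot2\log2$, recovering only the large cluster gives the same mutual information as recovering only the twelve pairs. Hence, $g(8)=12$. But the index is meet-based, so Theorem 2 requires $g(8)\ge\mu_8/2=14$. ∎

## C Checking Properties for SWA

This appendix proves Theorem 4. We write $V=\mathrm{SWA}_g$ and $R=R_g$.

### C.1 Basic Properties

**Symmetry and boundedness.** Symmetry is clear from (3). Since $0\le R\le1$ and $|\mathrm{CC}|\le1$, we have $-2\le V\le1$.

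**Maximal agreement.** If $A\ne B$ and one of them is trivial, then $R(A,B)=p_B$, $R(B,A)=p_A$, and $\mathrm{CC}=0$, so $V=0$. If $A\neq B$ are both nontrivial, then $\mathrm{CC}<1$, so $V<1$. For nontrivial $A=B$, formula (3) gives $1$, in agreement with our convention.

**Constant baseline.** Let $A$ be nontrivial and let $B$ be uniform with given sizes. Each intra-cluster pair of $A$ is shared with probability $p_B$, so $\mathbf E R(A,B)=p_B$. Likewise, $\mathbf ER(B,A)=p_A$ and $\mathbf E\,\mathrm{CC}=0$. Hence, $\mathbf EV=0$.

**Linear complexity.** There are at most $n$ nonzero values $n_{ij}$, and they can be found in time $O(n)$. All terms of (3) are computed from these values and the cluster sizes.

**Balance.** On a test pair, $p_A=p_B\to0$, while $R(A,B)$ and $R(B,A)$ both equal the expression in Definition 2.

### C.2 Monotonicity

Fix a nontrivial $A$. By symmetry, it suffices to show that each perfect split and each perfect merge of $B$ strictly increases $V(A,B)$.

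Let $c=p_{AB}-p_Ap_B$ and $\sigma=\sqrt{p_Aq_Ap_Bq_B}$, so that $\mathrm{CC}=c/\sigma$. We interpolate linearly between the values of $(p_B,p_{AB})$ before and after the operation. Along this path, $c$ is the covariance of two indicator variables with means $p_A$ and $p_B$. Therefore,
$$
-q_Aq_B\le c\le q_Ap_B,\qquad |c|\le\min\{p_Aq_A,\,p_Bq_B\}.
$$
The last bound shows that CC tends to $0$ as $p_B$ tends to $0$ or $1$. So CC is continuous along the path, even if an endpoint is a trivial clustering.

**Perfect splits.** The set of shared pairs does not change, so $R(A,B)$ is unchanged.

Each shared pair ends up in a cluster of $B$ that is no larger than before. Since $w$ is nonincreasing, the numerator of $R(B,A)$ does not decrease. By superadditivity, the denominator $G(B)$ does not increase. Thus, $R(B,A)$ does not decrease. If the split produces the partition into singletons, $R(B,A)$ changes from $0$ to $p_A$, so the conclusion also holds in that case.

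With $p_{AB}$ fixed, we have
$$
\frac{\partial\,\mathrm{CC}}{\partial p_B}=-\frac{p_B(p_A-p_{AB})+p_{AB}q_B}{2p_Bq_B\,\sigma}\le0 .
$$
The split strictly decreases $p_B$, and $\mathrm{CC}<1$ before the split. Hence, $(p_A+p_B)(1-\mathrm{CC})$ strictly decreases, and $V$ strictly increases.

**Perfect merges.** Suppose that clusters of sizes $u$ and $v$ inside $A_i$ are merged. Both $p_B$ and $p_{AB}$ increase by $uv/N$. We write
$$
2V=\bigl(R(B,A)-p_A\bigr)+\bigl(R(A,B)-p_B\bigr)+(p_A+p_B)\,\mathrm{CC}
$$
and consider the three terms in turn.

For the first term, $G(B)(1-R(B,A))$ is the total weight of the intra-cluster pairs of $B$ that $A$ separates. The merged clusters contain no such pair, so this weight is unchanged. Since $G(B)$ does not decrease, neither does $R(B,A)$. If $B$ consisted of singletons, then $R(B,A)$ changes from $p_A$ to $1$.

For the second term, admissibility gives
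$$
G(A)\le g(n)=w(n)N\le w(a_i)N. \tag{5}
$$
So $R(A,B)$ increases by $w(a_i)uv/G(A)\ge uv/N$, and the second term does not decrease.

For the third term, we differentiate with respect to $p_B$ along the path, where $dc/dp_B=q_A$:
$$
\sigma\,\frac{d}{dp_B}\bigl[(p_A+p_B)\mathrm{CC}\bigr]=c+(p_A+p_B)D,\qquad D=q_A-\frac{c\,(q_B-p_B)}{2p_Bq_B}.
$$
The right-hand side is positive in each of the following cases.

- If $c\ge0$, then $c\le q_Ap_B$ gives $D\ge q_A/2$.
- If $c<0$ and $p_B\le1/2$, then $D\ge q_A$ and $c\ge-p_Aq_A$. So the right-hand side is at least $p_Bq_A$.
- If $c<0$ and $p_B>1/2$, then $c\ge-q_Aq_B$ gives $D\ge q_A/(2p_B)$. So the right-hand side is at least $q_A(1/2-q_B)>0$.

Thus, the third term strictly increases, and so does $V$.

### C.3 The Constraints of Amigó et al.

*Homogeneity* and *completeness* concern particular perfect splits and merges, so they follow from monotonicity. For the other two constraints, let $r\ge2$ and let $w$ be strictly decreasing. In each case, the two candidates coincide outside the clusters mentioned.

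**Rag bag.** The candidate has a clean cluster of $r$ elements from one reference cluster and a noisy cluster of $r$ reference singletons. Adding a further reference singleton to the noisy cluster should score higher than adding it to the clean one.

The two results have the same cluster sizes and the same shared pairs. In particular, every meet-based index violates this constraint. For SWA, they differ only in the numerator of $R(B,A)$. There, the clean pairs have weight $w(r)$ in the first case and $w(r+1)<w(r)$ in the second, as required.

**Cluster size versus quantity.** The candidate recovers a reference cluster of size $r+1$ and $r$ reference clusters of size two. Detaching one element from the large cluster should score higher than splitting all $r$ small ones.

Both operations remove $r$ shared pairs, so they give the same $p_B$ and CC. The numerator of $R(A,B)$ loses $rw(r+1)$ in the first case and $rw(2)>rw(r+1)$ in the second. The weight of the wrong pairs of $B$ is unchanged. Meanwhile, $G(B)$ loses $g(r+1)-g(r)\le rw(r)\le rw(2)$ in the first case and $rw(2)$ in the second. So the first operation gives a strictly larger recall and at least the same precision. ∎

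## D Details on AMI

We use binary logarithms. If $A$ has a single intra-cluster pair, then $F(A)=2$ and $\mathbf E F(A\otimes B)=2p_B$.

**Arithmetic mean.** In this case,
$$
\mathrm{AMI}=\frac{F(A\otimes B)-E}{\tfrac12(F(A)+F(B))-E},\qquad E=\mathbf EF(A\otimes B).
$$
In the example with $n=6$, no pair is shared. For $B$, we have $F(B)=10$ and $E=14/15$, which gives $-7/38$. For $B'$, we have $F(B')=8$ and $E=12/15$, which gives $-4/21$.

Such violations do not occur at positive scores. Indeed, this version of AMI equals $1-\mathrm{VI}/\mathbf E\,\mathrm{VI}$, where VI is the Variation of Information, which is a metric (Meilă, 2007). A perfect split or merge lowers $\mathrm{VI}(A,B)$ by $\delta=\mathrm{VI}(B,B')$. By the triangle inequality, it lowers the expectation by at most $\delta$. So a ratio below $1$ strictly decreases.

**Geometric mean.** In the example with $n=20$, the reference refines both candidates, so $M=H(B)$ and $M-\mathbf EM=q_B/10$. We have $H(A)\approx4.22193$. The split changes $H(B)$ from about $0.46900$ to about $0.56900$, and $q_B$ from $36/190$ to $37/190$. Substituting these values gives scores of about $0.01980$ and $0.01947$.

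**The earlier argument.** The proof of monotonicity in Gösgens et al. (2021a, Appendix C.4) compares fractions as if their numerators were nonnegative. It also uses the bound
$$
\sqrt{H(A)H(B')}<\sqrt{H(A)H(B)}+H(B')-H(B),
$$
which fails in the example with $n=20$.
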